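\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UU}{\widetilde{\mathbf U}}
\newcommand{\V}{\mathbf V}
\newcommand{\dd}{\mathbf d}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\set}[1]{\left\{#1\right\}}

\begin{document}

\title[Unique codings of fat Sierpinski gaskets]{A short proof of the phase transitions for unique codings of fat Sierpinski gaskets}
\author{Claude}
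\date{Autonomous unpublished manuscript}

\begin{abstract}
For an integer $M\ge2$ and a base $\beta>1$, let $U_{\beta,M}$ consist of the points of the plane that can be written in exactly one way as $\sum_{i\ge1}d_i\beta^{-i}$ with digits in $\{(s,t)\in\Z_{\ge0}^2: s+t\le M\}$. Cai, Kong, Li and Zhang found a Perron number $\beta_G(M)$ and a transcendental number $\beta_c(M)$ such that $U_{\beta,M}$ is (i) a three-point set for $\beta\le\beta_G(M)$; (ii) countably infinite for $\beta_G(M)<\beta<\beta_c(M)$; (iii) uncountable of Hausdorff dimension zero for $\beta=\beta_c(M)$; (iv) of positive Hausdorff dimension for $\beta>\beta_c(M)$. We give a short proof of the whole theorem. The inductions on admissible patterns, one for each residue of $M$ modulo $3$, are replaced by a single estimate for partial sums of digits, which accounts for both critical bases.
\end{abstract}

\maketitle

\section{Introduction}
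Let $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. Fix $M\in\N$ and $\beta>1$, and consider the maps
\[
f_d(x)=\frac{x+d}{\beta},\qquad d\in\Omega_M:=\set{(s,t)\in\N_0^2: s+t\le M}.
\]
Their attractor is the \emph{Sierpinski gasket} $S_{\beta,M}\subset\R^2$ (cf.~\cite{Hutchinson}). It is the image of the map
\[
\Pi_\beta:\Omega_M^\N\to\R^2;\qquad (d_i)\mapsto\sum_{i=1}^\infty\frac{d_i}{\beta^i},
\]
and the preimages of a point are called its \emph{codings}. For $\beta<M+1$ the gasket is called \emph{fat}. The geometry of fat gaskets has been studied mostly for $M=1$; see Simon and Solomyak \cite{SS} for their dimension, and Broomhead, Montaldi and Sidorov \cite{BMS} for their holes and interior.

Write $\Delta_{\beta,M}$ for the convex hull of $S_{\beta,M}$. The \emph{overlap region} $O_{\beta,M}$ consists of the points lying in at least two of the triangles $f_d(\Delta_{\beta,M})$. Put
\[
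\UU_{\beta,M}:=\set{(d_i)\in\Omega_M^\N:\ \Pi_\beta(d_{n+1}d_{n+2}\ldots)\notin O_{\beta,M}\ \ \forall n\ge0}.
\]
We are concerned with the \emph{univoque set} and the \emph{intrinsic univoque set},
\[
U_{\beta,M}:=\set{x\in S_{\beta,M}: x\text{ has exactly one coding}}\quad\text{and}\quad \widetilde U_{\beta,M}:=\Pi_\beta(\UU_{\beta,M}).
\]

On the line, with digits $0$ and $1$, Glendinning and Sidorov \cite{GS} showed that the size of the univoque set changes at the golden ratio and at the Komornik--Loreti constant \cite{KL}. The latter is defined by the Thue--Morse sequence $\tau=(\tau_k)_{k\ge0}=01101001\ldots$, for which $\tau_{2k}=\tau_k$ and $\tau_{2k+1}=1-\tau_k$ (cf.~\cite{AS}). The planar analogues of these two bases are as follows. Throughout, $N\in\N_0$ is determined by $M\in\{3N+1,3N+2,3N+3\}$.

\begin{definition}\label{def:G}
The \emph{generalized golden ratio} $\beta_G=\beta_G(M)$ is the positive solution of
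\[
\begin{cases}
x^3=(N+1)x^2+Nx+N+1&\text{if }M=3N+1,\\
x^3=(N+1)(x^2+x+1)&\text{if }M=3N+2,\\
x=N+2&\text{if }M=3N+3.
\end{cases}
\]
\end{definition}

\begin{definition}\label{def:c}
For a binary sequence $\ep=(\ep_k)_{k\ge0}$ define $R_M(\ep)=(r_i)_{i\ge1}$ by
\[
(r_{3k+1},r_{3k+2},r_{3k+3})=(N,N,N)+
\begin{cases}
(1-\ep_k,\ 0,\ \ep_{k+1})&\text{if }M=3N+1,\\
(1-\ep_k,\ 1,\ \ep_{k+1})&\text{if }M=3N+2,\\
(2-2\ep_k,\ \ep_k,\ 1+\ep_{k+1})&\text{if }M=3N+3.
\end{cases}
\]
The \emph{generalized Komornik--Loreti constant} $\beta_c=\beta_c(M)$ is the solution $x>1$ of $\sum_{i\ge1}r_ix^{-i}=1$ for $(r_i)=R_M(\tau)$.
\end{definition}

By the recursion for $\tau$, these are the constants of \cite[Definitions 1.1 and 1.2]{CKLZ}. For $M=1$, the first transition is due to Sidorov \cite{Sidorov}, and the second, for the intrinsic univoque set, to Kong and Li \cite{KongLi}. Cai, Kong, Li and Zhang then settled all larger $M$.

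\begin{theorem}[{\cite[Theorem 1.4]{CKLZ}}]\label{th:main}
Let $M\ge2$. The base $\beta_G(M)$ is a Perron number and the base $\beta_c(M)$ is transcendental. Moreover:
\begin{enumerate}[{\rm(i)}]
\item for $1<\beta\le\beta_G(M)$, the set $U_{\beta,M}=\widetilde U_{\beta,M}$ has exactly three points;
\item for $\beta_G(M)<\beta<\beta_c(M)$, the set $U_{\beta,M}=\widetilde U_{\beta,M}$ is countably infinite;
\item for $\beta=\beta_c(M)$, the set $U_{\beta,M}=\widetilde U_{\beta,M}$ is uncountable, and $\dim_HU_{\beta,M}=0$;
\item for $\beta>\beta_c(M)$, we have $\dim_HU_{\beta,M}\ge\dim_H\widetilde U_{\beta,M}>0$.
\end{enumerate}
\end{theorem}

The proof in \cite{CKLZ} extends the method of \cite{KongLi} to each residue of $M$ modulo $3$ in turn. It finds by induction the blocks that may follow certain Thue--Morse type blocks, and a second induction describes $\UU_{\beta,M}$ along a sequence of bases increasing to $\beta_c$. For $M=3N+1$ a further analysis is needed to control some exceptional digits.

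The aim of this paper is a simpler proof, which needs none of these steps. View a coding as an array with three rows and column sums $M$. The \emph{height} of a row at time $n$ is the sum of its first $n$ entries minus $nM/3$, so the three heights add up to zero. Now take a nontrivial unique coding. If $\beta\le\beta_G$, all three heights have to tend to $-\infty$, which is absurd. If $\beta\le\beta_c$, then from some time on no height can rise by more than $1$, so each is eventually trapped in an interval of length $1$. This leaves only one binary choice for every three digits, and the resulting binary sequence satisfies the familiar one-dimensional condition.

The height argument (Lemmas \ref{lem:height} and \ref{lem:rigid}) is our contribution. It is modelled on the classical description of balanced words by their partial sums (cf.~\cite[Chapter 2]{Lothaire}). The other ideas are known, and we include proofs. The three-row arrays, and versions of Propositions \ref{prop:char} and \ref{prop:equal}, come from \cite{KongLi,CKLZ}. Arrays with one periodic row and two complementary rows also appear there, and Kong and Zhang \cite{KZ} found a related rigidity of periodic codings for $M=1$. Lemma \ref{lem:compare} and the cutting into blocks in Lemma \ref{lem:height} are standard tools going back to Parry \cite{Parry}. Lemma \ref{lem:TM} is the combinatorial part of the one-dimensional theory \cite{AC83,GS}, which we prove by desubstitution as in Steiner \cite{Steiner}. Transcendence is deduced from Mahler's theorem as in \cite{AC00,CKLZ}. Apart from that theorem, we quote only the aperiodicity of $\tau$ and basic facts on self-similar sets.

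Section \ref{sec:char} characterizes $\widetilde U_{\beta,M}$ and proves the height estimate. Section \ref{sec:G} applies it to $\beta_G(M)$. Section \ref{sec:c} applies it to $\beta_c(M)$ and completes the proof of Theorem \ref{th:main}. Unless stated otherwise, $M\ge1$ is arbitrary.

\section{Characterization of $\widetilde U_{\beta,M}$ and heights of codings}\label{sec:char}
We pass to barycentric coordinates, giving each digit a third coordinate $d^3=M-d^1-d^2$ and each point a third coordinate $x^3=\frac M{\beta-1}-x^1-x^2$. This changes neither Hausdorff dimension nor the formulas for $f_d$ and $\Pi_\beta$, and now
\[
\Omega_M=\set{d\in\N_0^3: d^1+d^2+d^3=M},\qquad
\Delta_{\beta,M}=\set{x\in[0,\infty)^3: x^1+x^2+x^3=\tfrac M{\beta-1}}.
\]
The three digits with a coordinate equal to $M$ are the \emph{corner digits}. A sequence $\dd=(d_i)\in\Omega_M^\N$ has three \emph{rows} $\dd^j=d_1^jd_2^j\ldots$, where $j=1,2,3$.

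Let $\si$ be the left shift and $\prec$ the lexicographical order. The \emph{tails} of a sequence $a$ are the sequences $\si^na$ with $n\ge0$. For $a\in\{0,\ldots,M\}^\N$ write $\pi_\beta(a)=\sum_{i\ge1}a_i\beta^{-i}$, and set
\[
\V_\beta:=\set{\dd\in\Omega_M^\N:\ \pi_\beta(a)<1\text{ for every tail $a$ of every row of }\dd}.
\]
This set increases with $\beta$, and it is preserved by $\si$ and by permutations of the rows.

\begin{proposition}\label{prop:char}
A sequence $\dd\in\Omega_M^\N$ lies in $\UU_{\beta,M}$ if and only if
\begin{equation}\label{eq:char}
\pi_\beta(\si^n\dd^j)<1\quad\text{for all $n\ge1$ and $j$ with }d_n^j<M.
\end{equation}
In particular, the following hold.
\begin{enumerate}[{\rm(i)}]
\item $\UU_{\beta,M}$ contains $v^\infty$ and $v^k\dd$ for all corner digits $v$, all $k\ge0$ and all $\dd\in\V_\beta$.
\item If $\beta\le M+1$, every element of $\UU_{\beta,M}$ other than the three sequences $v^\infty$ has a tail in $\V_\beta$.
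\end{enumerate}
\end{proposition}

\begin{proof}
Put $x_n=\Pi_\beta(\si^n\dd)$, so that $\beta x_{n-1}=d_n+x_n$. For a digit $c$, we have $x_{n-1}\in f_c(\Delta_{\beta,M})$ exactly when $c\le d_n+x_n$ coordinatewise. This holds for $c=d_n$. If it holds for some $c\ne d_n$, then $c^j>d_n^j$ for some $j$, whence $d_n^j<M$ and $x_n^j\ge1$. Conversely, if $d_n^j<M$ and $x_n^j\ge1$, we obtain such a $c$ by moving one unit from another coordinate of $d_n$ to the $j$th. This proves the characterization, and (i) is immediate from it.

In (ii) no row equals $M^\infty$, so for each $j$ we have $x_n^j<1$ for some $n$. This inequality passes from $n$ to $n+1$: use \eqref{eq:char} if $d_{n+1}^j<M$, and $x_{n+1}^j=\beta x_n^j-M<1$ otherwise.
\end{proof}

\begin{proposition}\label{prop:equal}
The map $\Pi_\beta$ is injective on $\UU_{\beta,M}$, and $\widetilde U_{\beta,M}\subset U_{\beta,M}$. If $\beta\le\frac{M+2}2$, then $\widetilde U_{\beta,M}=U_{\beta,M}$.
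\end{proposition}

\begin{proof}
If $\dd$ and another coding of $\Pi_\beta(\dd)$ first differ at position $n+1$, then $\Pi_\beta(\si^n\dd)\in O_{\beta,M}$. This gives the first sentence. If $\beta\le\frac{M+2}2$, each $x\in\Delta_{\beta,M}$ satisfies
\[
\sum_{j=1}^3\lfloor\beta x^j\rfloor>\frac{\beta M}{\beta-1}-3\ge M-1,
\]
so $c\le\beta x$ for some digit $c$. Thus $\Delta_{\beta,M}=\bigcup_cf_c(\Delta_{\beta,M})$, that is, $S_{\beta,M}=\Delta_{\beta,M}$. Hence a point $\Pi_\beta(\si^n\dd)\in O_{\beta,M}$ lies in $f_c(S_{\beta,M})$ for some $c\ne d_{n+1}$, and then $\Pi_\beta(\dd)$ has a second coding beginning with $d_1\ldots d_nc$.
\end{proof}

It remains to understand $\V_\beta$. We say that $\de\in\{0,\ldots,M\}^\N$ \emph{dominates} $\dd\in\Omega_M^\N$ if $a\prec\de$ for every tail $a$ of every row of $\dd$.

\begin{lemma}\label{lem:compare}
Suppose that $\pi_\beta(\si^n\de)\le\pi_\beta(\de)=1$ for all $n\ge0$. Then $\pi_\beta(a)<1$ implies $a\prec\de$. In particular, $\de$ dominates every element of $\V_\beta$.
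\end{lemma}

\begin{proof}
Clearly $a\ne\de$. If $a\succ\de$, with first disagreement at position $k$, then
\[
\pi_\beta(a)\ge\sum_{i=1}^k\de_i\beta^{-i}+\beta^{-k}\ge\pi_\beta(\de)=1.\qedhere
\]
\end{proof}

Define the \emph{heights} of $a\in\{0,\ldots,M\}^\N$ by
\[
H_n(a):=\sum_{i=1}^n\Big(a_i-\frac M3\Big),\qquad n\ge0.
\]
Every $\dd\in\Omega_M^\N$ has column sums $M$, and therefore
\begin{equation}\label{eq:zero}
H_n(\dd^1)+H_n(\dd^2)+H_n(\dd^3)=0\qquad\forall n\ge0.
\end{equation}
The next estimate is the key to both critical bases.

\begin{lemma}\label{lem:height}
Suppose that $\de$ dominates $\dd\in\Omega_M^\N$ and that $\theta:=\sup_{n\ge0}H_n(\de)\le1$. Then $\theta=1$, and
\begin{equation}\label{eq:rise}
H_m(\dd^j)\le H_n(\dd^j)+1\qquad\text{for all }m\ge n\ge0\text{ and all }j.
\end{equation}
\end{lemma}

\begin{proof}
Let $a=\si^n\dd^j$. Cut $a$ just after its first disagreement with $\de$, and repeat with what is left. This writes $a$ as an infinite concatenation of blocks $\de_1\ldots\de_{k-1}b$ with $b\le\de_k-1$. A complete block adds at most $\theta-1\le0$ to the height, and a proper prefix of a block adds at most $\theta$. So all heights of $a$ are at most $1$, which is \eqref{eq:rise}. If $\theta<1$, the same count shows that the heights of all three rows tend to $-\infty$, contradicting \eqref{eq:zero}.
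\end{proof}

\section{Generalized golden ratio $\beta_G(M)$}\label{sec:G}
Recall that a \emph{Perron number} is a real algebraic integer greater than $1$ whose other conjugates all have smaller modulus.

\begin{proposition}\label{prop:G}
The base $\beta_G$ is a Perron number, and $\V_\beta\ne\emptyset$ if and only if $\beta>\beta_G$.
\end{proposition}

\begin{proof}
Let $(\ga_1,\ga_2,\ga_3)$ be the one among $(N+1,N,N)$, $(N+1,N+1,N)$ and $(N+1,N+1,N+1)$ with sum $M$, and put $\ga=(\ga_1\ga_2\ga_3)^\infty$. By Definition \ref{def:G}, $\beta_G$ solves
\begin{equation}\label{eq:G}
\frac{\ga_1}x+\frac{\ga_2}{x^2}+\frac{\ga_3+1}{x^3}=1.
\end{equation}
So $\beta_G>1$ is an algebraic integer, and its conjugates solve \eqref{eq:G} too. If $|x|\ge\beta_G$ and $x\ne\beta_G$, then $\operatorname{Re}(x^{-i})\le\beta_G^{-i}$ for all $i\ge1$, strictly for $i=1$. As $\ga_1>0$, such an $x$ is not a solution. Hence $\beta_G$ is a Perron number.

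Equation \eqref{eq:G} says that $\pi_{\beta_G}(\ga)=1$. Since $\ga_1\ge\ga_2\ge\ga_3$, we also have $\pi_\beta(\si^n\ga)\le\pi_\beta(\ga)$ for all $n$ and all $\beta>1$. Thus, for $\beta>\beta_G$, the sequence with rows $\ga,\si\ga,\si^2\ga$ lies in $\V_\beta$. In the other direction, $\ga$ dominates every element of $\V_{\beta_G}$ by Lemma \ref{lem:compare}. But $H_n(\ga)\le2/3$ for all $n$, so $\V_{\beta_G}=\emptyset$ by Lemma \ref{lem:height}.
\end{proof}

\section{Generalized Komornik--Loreti constant $\beta_c(M)$}\label{sec:c}
From now on $R=R_M$ and $\de=R(\tau)$, so that $\pi_{\beta_c}(\de)=1$. Let $\Sigma=\{0,1\}^{\N_0}$. For $\ep\in\Sigma$ write $\overline\ep=(1-\ep_k)_{k\ge0}$, and let $\ep^*$ be whichever of $\ep$ and $\overline\ep$ begins with $0$. We will reduce the study of $\V_{\beta_c}$ to that of the closed, shift-invariant set
\[
\Gamma:=\set{\ep\in\Sigma: (\si^n\ep)^*\lle\tau\ \ \forall n\ge0}.
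\]

\subsection{Properties of the Thue--Morse sequence}
The substitution $\mu:0\mapsto01,\ 1\mapsto10$ is strictly increasing on $\Sigma$, commutes with $\ep\mapsto\ep^*$, and fixes $\tau$. In particular, $\mu^k(0)$ is the prefix of $\tau$ of length $2^k$.

\begin{lemma}\label{lem:TM}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item If $\ep\in\mu^k(\Sigma)$, then $(\si^n\ep)^*\lle\mu^k(01^\infty)$ for all $n\ge0$.
\item The set $\Gamma$ contains $\tau$ and is uncountable.
\item If $\ep\in\Gamma$ is not eventually periodic, then it has a tail in $\mu^k(\Sigma)$ for every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is trivial for $k=0$. Let $\ep=\mu(\zeta)$ with $\zeta\in\mu^{k-1}(\Sigma)$. For $n=2m$ we have $(\si^n\ep)^*=\mu((\si^m\zeta)^*)$, and induction applies. For odd $n$ the sequence $(\si^n\ep)^*$ begins with $001$ or $010$, whereas $\mu^k(01^\infty)$ begins with $011$.

(ii) Since $\tau=\mu^k(\tau)$ and $\mu^k(01^\infty)\to\tau$, part (i) gives $\tau\in\Gamma$. So $\Gamma$ contains the orbit closure of $\tau$. Each prefix $\mu^k(0)$ occurs infinitely often in $\tau$, and $\tau$ is not eventually periodic (cf.~\cite{AS}). Hence this compact set has no isolated point, and it is uncountable.

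(iii) Being neither constant nor eventually alternating, $\ep$ has a tail beginning with $011$ or $100$. As $\tau=0110100\ldots$, any tail beginning with $011$ must begin with
\[
01\ 100\qquad\text{or}\qquad01\ 10\ 100.
\]
So it consists of one or two blocks from $\{01,10\}$, followed by a tail beginning with $100$. The same holds with $0$ and $1$ exchanged. Repeating this, we find that $\ep$ has a tail $\mu(\zeta)$. Now $\mu((\si^m\zeta)^*)\lle\tau=\mu(\tau)$ for all $m$, so $\zeta\in\Gamma$. Since $\zeta$ is not eventually periodic either, the claim follows by induction on $k$.
\end{proof}

\subsection{Properties of $\beta_c(M)$}
Put
\[
F_\beta(\ep):=\pi_\beta(R(\ep^*)).
\]
This is continuous in $\ep$ and strictly decreasing in $\beta$, and $F_{\beta_c}(\tau)=1$. For $k\ge1$, changing $\ep_k$ from $0$ to $1$ in Definition \ref{def:c} adds $(1,-1,0)$ to $(r_{3k},r_{3k+1},r_{3k+2})$ if $3\nmid M$, and adds $(1,-2,1)$ if $3\mid M$. With $p=1$ and $p=2$ respectively, we get
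\begin{equation}\label{eq:F}
F_\beta(\ep)=F_\beta(0^\infty)+\Big(1-\frac1\beta\Big)^p\sum_{k=1}^\infty\frac{\ep^*_k}{\beta^{3k}}.
\end{equation}
Since $\de_1,\de_3\ge1$, we have $\beta_c^3>2$. So \eqref{eq:F} shows that
\begin{equation}\label{eq:mono}
F_\beta(\ep)<F_\beta(\zeta)\iff\ep^*\prec\zeta^*\qquad\text{when }\beta\ge\beta_c.
\end{equation}

\begin{proposition}\label{prop:c}
The base $\beta_c$ is transcendental, and $\beta_G<\beta_c\le M+1$. If $M\ge2$, then $\beta_c\le\frac{M+2}2$.
\end{proposition}

\begin{proof}
Mahler's theorem \cite{Mahler} states that $\sum_{k\ge0}\tau_kz^k$ is transcendental for every algebraic $z$ with $0<|z|<1$. As $R(0^\infty)$ is periodic, \eqref{eq:F} and $F_{\beta_c}(\tau)=1$ give $\sum_k\tau_k\beta_c^{-3k}\in\mathbb Q(\beta_c)$. So $\beta_c$ cannot be algebraic.

The sequence $\ga$ of Section \ref{sec:G} satisfies $\ga\prec\de$, so Lemma \ref{lem:compare}, applied to $\ga$, gives $\pi_{\beta_G}(\de)\ge1$. Thus $\beta_G\le\beta_c$, and the inequality is strict because $\beta_G$ is algebraic.

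No entry of $\de$ exceeds $\de_1$, so $\beta_c\le\de_1+1\le M+1$. Moreover, $\de_1+1\le\frac{M+2}2$ unless $M\in\{1,3\}$. For $M=3$ the sequence $\de$ begins with $2020$, and $\pi_{5/2}(\de)\le\pi_{5/2}(2020\,2^\infty)=\frac{1804}{1875}<1$.
\end{proof}

For $\ep\in\Sigma$, let $A(\ep)=A_M(\ep)\in\Omega_M^\N$ be the sequence whose first two rows are $R(\ep)$ and $R(\overline\ep)$. Its third row is determined by the column sums and does not depend on $\ep$. That row is listed in the table below, together with five consecutive entries of $R(\ep)$. Here $s=\ep_k$ and $t=\ep_{k+1}$, and $N$ has been subtracted from every entry.
\[
\begin{array}{c|c|c|c}
M&\text{third row}&r_{3k+1},\ldots,r_{3k+5}&\de_1\de_2\de_3\\\hline
3N+1&(010)^\infty&1-s,\ \ 0,\ \ t,\ \ 1-t,\ \ 0&101\\
3N+2&(101)^\infty&1-s,\ \ 1,\ \ t,\ \ 1-t,\ \ 1&111\\
3N+3&(120)^\infty&2-2s,\ \ s,\ \ 1+t,\ \ 2-2t,\ \ t&202
\end{array}
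\]
The map $A$ is injective, and $\si^3A(\ep)=A(\si\ep)$. Clearly $A(\ep)\in\V_\beta$ implies $F_\beta(\si^k\ep)<1$ for all $k$. For $\beta\ge\beta_c$ the converse holds as well.

\begin{lemma}\label{lem:lift}
Let $\beta\ge\beta_c$, and suppose that $F_\beta(\si^k\ep)\le1$ for all $k\ge0$. Then $\pi_\beta(a)\le1$ for every tail $a$ of every row of $A(\ep)$. If $F_\beta(\si^k\ep)<1$ for all $k\ge0$, then $A(\ep)\in\V_\beta$.
\end{lemma}

\begin{proof}
Let $L$ be the supremum of $1$ and all these values $\pi_\beta(a)$. By the table, used for both $\ep$ and $\overline\ep$, either $a=R((\si^k\ep)^*)$ for some $k$, or $a_1a_2a_3\prec\de_1\de_2\de_3$. In the first case $\pi_\beta(a)=F_\beta(\si^k\ep)\le1$. In the second, with first disagreement at position $m$,
\[
\pi_\beta(a)\le\sum_{i=1}^m\frac{\de_i}{\beta^i}+\frac{L-1}{\beta^m}<1+\frac{L-1}\beta.
\]
Hence $L\le1+(L-1)/\beta$, which forces $L=1$. The display then gives $\pi_\beta(a)<1$ in the second case, and both assertions follow.
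\end{proof}

\subsection{Patterns in $\V_{\beta_c}$}
The sequences $A(\ep)$ essentially exhaust $\V_{\beta_c}$.

\begin{proposition}\label{prop:patterns}
Every $\dd\in\V_{\beta_c}$ is eventually constant or has, up to the order of its rows, a tail $A(\ep)$ with $\ep\in\Gamma$.
\end{proposition}

To prove this we rewrite Definition \ref{def:c} in terms of heights. It says that $R(\ep)$ has entries $r_n=M/3+h_n-h_{n-1}$, where for $k\ge0$
\begin{equation}\label{eq:h}
(h_{3k},h_{3k+1},h_{3k+2})=
\begin{cases}
(\ep_k,\ 2/3,\ 1/3)&\text{if }M=3N+1,\\
(\ep_k,\ 1/3,\ 2/3)&\text{if }M=3N+2,\\
(\ep_k,\ 1-\ep_k,\ 0)&\text{if }M=3N+3.
\end{cases}
\end{equation}
For $\ep=\tau$ we have $h_0=0$, and so $H_n(\de)=h_n\le1$ for all $n$. For instance, if $M=4$, then $\de=212\,112\,111\ldots$ has heights $\frac23,\frac13,1,\frac23,\frac13,1,\frac23,\frac13,0,\ldots$ at times $1,2,\ldots$.

\begin{lemma}\label{lem:rigid}
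Suppose that $R_M(\tau)$ dominates $\dd\in\Omega_M^\N$. Then either $3\mid M$ and $\dd$ is eventually constant, or $\dd$ has, up to the order of its rows, a tail $A_M(\ep)$ with $\ep\in\Sigma$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:height} the heights of the three rows are at most $1$, so by \eqref{eq:zero} they are at least $-2$. They lie in $\frac13\Z$, so each row attains its minimal height by some time $n_0$. Put
\[
h_n^j:=H_n(\dd^j)-\min_{m\ge0}H_m(\dd^j),\qquad\text{so that}\qquad d_n^j=\frac M3+h_n^j-h_{n-1}^j.
\]
By \eqref{eq:rise} and \eqref{eq:zero} there is a constant $C$ such that
\[
h_n^j\in\set{0,\tfrac13,\tfrac23,1}\quad\text{and}\quad h_n^1+h_n^2+h_n^3=C\qquad\forall n\ge n_0.
\]

Case (I). $3\nmid M$. We consider only times $n\ge n_0$. Since $h_{n+1}^j\equiv h_n^j-M/3\pmod 1$, every third term of $h^j$ is $0$ or $1$, and the two terms in between are those of \eqref{eq:h}. Therefore
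\begin{equation}\label{eq:row}
\si^n\dd^j=R(h_n^jh_{n+3}^jh_{n+6}^j\ldots)\qquad\text{whenever }h_n^j\in\{0,1\}.
\end{equation}

Suppose first that two of the sequences $h^j$ agree modulo $1$, say $h^1$ and $h^2$. At some times both equal $1/3$, so $C\le5/3$. At others both equal $2/3$, so $C\ge4/3$. When they are integers, their sum $C-h_n^3$ thus lies in $[1/3,5/3]$, and hence equals $1$. At such a time \eqref{eq:row} gives $\si^n\dd^1=R(\ep)$ and $\si^n\dd^2=R(\overline\ep)$ for some $\ep$, that is, $\si^n\dd=A(\ep)$.

Otherwise $h_n^1,h_n^2,h_n^3$ are distinct modulo $1$ at all times, so they are $1/3$, $2/3$ and the integer $C-1\in\{0,1\}$ in some order. By \eqref{eq:row}, the rows of a tail of $\dd$ are then the three shifts of the periodic sequence $R((C-1)^\infty)$. For either value of $C$ these are the rows of $A(0^\infty)$.

Case (II). $3\mid M$. Now all heights are integers, and \eqref{eq:h} shows that
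\[
H_1(\de)H_2(\de)H_3(\de)\ldots=R_1(\tau)=101\ldots.
\]
Taking partial sums preserves the lexicographical order, so $\si^n\dd^j\prec\de$ yields
\begin{equation}\label{eq:dom}
h_{n+1}^jh_{n+2}^j\ldots\prec R_1(\tau)
\end{equation}
for every $n\ge0$ with $h_n^j=0$. In particular, $h^j$ does not contain $011$. From its first zero on, $h^j$ is binary by \eqref{eq:rise}, so from there on it does not contain $11$. This has two consequences for $n\ge n_0$. First, \eqref{eq:dom} also holds when $h_n^j=1$, because then $h_{n+1}^j=0$. Second, $2C=\sum_j(h_n^j+h_{n+1}^j)\le3$, so $C\in\{0,1\}$.

If $C=0$, then $\dd$ is eventually constant. If $C=1$, the columns $(h_n^1,h_n^2,h_n^3)$ with $n>n_0$ form a sequence in $\Omega_1^\N$ dominated by $R_1(\tau)$. By Case (I) with $M=1$, it has a tail $A_1(\ep)$ after a permutation of the rows. From some time on, $h^1$ is then the concatenation of the blocks $(\ep_k,1-\ep_k,0)$ for $k\ge1$, and $h^2$ is the same with $\overline\ep$ in place of $\ep$. By the last line of \eqref{eq:h}, $\dd$ has the tail $A_M(\si\ep)$.
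\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:patterns}]
Since $\tau\in\Gamma$, \eqref{eq:mono} gives $F_{\beta_c}(\si^k\tau)\le1$ for all $k$. So $\pi_{\beta_c}(\si^n\de)\le1$ for all $n$ by Lemma \ref{lem:lift}. Hence $\de$ dominates $\dd$ by Lemma \ref{lem:compare}, and Lemma \ref{lem:rigid} applies. A tail $A(\ep)$ obtained in this way lies in $\V_{\beta_c}$, so $F_{\beta_c}(\si^k\ep)<1=F_{\beta_c}(\tau)$ for all $k$. By \eqref{eq:mono}, $\ep\in\Gamma$.
\end{proof}

\subsection{Phase transitions for $U_{\beta,M}$}

\begin{proof}[Proof of Theorem \ref{th:main}]
The arithmetic statements are in Propositions \ref{prop:G} and \ref{prop:c}. By Propositions \ref{prop:equal} and \ref{prop:c}, $\widetilde U_{\beta,M}\subset U_{\beta,M}$, with equality for $\beta\le\beta_c$. So it is enough to consider $\widetilde U_{\beta,M}$, which is in bijection with $\UU_{\beta,M}$. Propositions \ref{prop:char}(ii) and \ref{prop:patterns} and Lemma \ref{lem:TM}(iii) combine to give the following.
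\begin{itemize}
\item[$(\star)$] Let $\beta\le\beta_c$ and $k\ge0$. If $\dd\in\UU_{\beta,M}$ is not eventually periodic, then it has, up to the order of its rows, a tail $A(\ep)\in\V_\beta$ with $\ep\in\mu^k(\Sigma)$.
\end{itemize}

(i) For $\beta\le\beta_G$ we have $\V_\beta=\emptyset$ by Proposition \ref{prop:G}. So by Proposition \ref{prop:char} the set $\UU_{\beta,M}$ consists of the three sequences $v^\infty$.

(ii) Let $\beta_G<\beta<\beta_c$. Choose $\dd\in\V_\beta$ and a corner digit $v\ne d_1$. The sequences $v^k\dd$ are distinct, so $\UU_{\beta,M}$ is infinite. Suppose that one of its elements is not eventually periodic. Then $(\star)$ gives, for each $k$, an $\ep$ such that $F_\beta(\ep)<1$ and $\ep^*$ begins with $\mu^k(0)$. Letting $k\to\infty$ we get $F_\beta(\tau)\le1$, contrary to $\beta<\beta_c$. Hence $\UU_{\beta,M}$ is countable.

(iii) By Lemma \ref{lem:TM}(ii), uncountably many $\ep\in\Gamma$ have neither $\tau$ nor $\overline\tau$ as a tail. For these, \eqref{eq:mono} and Lemma \ref{lem:lift} give $A(\ep)\in\V_{\beta_c}$. So $\UU_{\beta_c,M}$ is uncountable.

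The first $3\cdot2^kn$ digits of $A(\mu^k(\zeta))$ depend only on $\zeta_0\ldots\zeta_n$. Thus $E_k:=\Pi_{\beta_c}(A(\mu^k(\Sigma)))$ is covered, for each $n$, by $2^{n+1}$ copies of $\Delta_{\beta_c,M}$ scaled by $\beta_c^{-3\cdot2^kn}$. By $(\star)$, the set $\widetilde U_{\beta_c,M}$ is covered by a countable set and countably many similar copies of $E_k$. Therefore
\[
\dim_H\widetilde U_{\beta_c,M}\le\dim_HE_k\le\frac{\log2}{3\cdot2^k\log\beta_c}\longrightarrow0\qquad\text{as }k\to\infty.
\]

(iv) Let $\beta>\beta_c$. Then $F_\beta(\tau)<1$, so $F_\beta(\mu^k(01^\infty))<1$ for some $k$. By Lemma \ref{lem:TM}(i), \eqref{eq:mono} and Lemma \ref{lem:lift}, we have $A(\mu^k(\Sigma))\subset\V_\beta\subset\UU_{\beta,M}$. There are two distinct words $W_0,W_1$ of length $\ell=3\cdot2^{k+1}$ such that
\[
A(\mu^k(0i_10i_20i_3\ldots))=W_{i_1}W_{i_2}W_{i_3}\ldots\qquad\text{for all }i_1,i_2,\ldots\in\{0,1\}.
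\]
Hence $\widetilde U_{\beta,M}$ contains $\Pi_\beta(\{W_0,W_1\}^\N)$, the attractor of two similarities of ratio $\beta^{-\ell}$. Its two pieces are disjoint, because $\Pi_\beta$ is injective on $\UU_{\beta,M}$. Such an attractor has Hausdorff dimension $\log2/(\ell\log\beta)>0$ (cf.~\cite{Hutchinson}).
\end{proof}

\begin{remark}
The assumption $M\ge2$ served only to identify $U_{\beta,M}$ with $\widetilde U_{\beta,M}$ up to $\beta_c$. So the proof also gives (i)--(iv) for $\widetilde U_{\beta,1}$. Since $\beta_G(1)<3/2$, it gives (i) for $U_{\beta,1}$ too. This recovers the phase transitions of \cite{Sidorov,KongLi}.
\end{remark}

\end{document}
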